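# A short proof that subcritical self-catalytic branching Brownian motions come down from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Sun constructed the subcritical self-catalytic branching Brownian motion from infinitely many initial particles, determined where it comes down from infinity, and found the rate. We give a short proof of all three theorems. Every estimate is made for finite systems and carried to the limit by weak convergence. The main tool is a Gronwall argument that turns a global bound on the particle density into a local one. Together with the product form of the moment duality, it shows that distant particles have little influence, however many they are. The proof needs only first moments of the offspring laws, in place of exponential moments.

## 1. Introduction

### 1.1. Motivation

In a self-catalytic branching Brownian motion (SBBM), Brownian particles on the line branch singly at a constant rate, and in pairs at a rate given by their intersection local time. The basic example is Shiga's system of slowly coalescing Brownian motions, which is dual to the Wright–Fisher stochastic heat equation [Shi88]. Athreya and Tribe [AT00] extended this duality to a large class of offspring laws.

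Hobson and Tribe [HT05] proved that the coalescing system on the circle comes down from infinity (CDI). Barnes, Mytnik and Sun [BMS24a] treated the line, and expressed the rate through a semilinear heat equation with singular initial data. Their construction uses a monotone coupling, which a general SBBM lacks. Hou and Sun [HS25] overcame this by a detailed study of the dual stochastic PDE and of the regularity of the limit process. Theirs is the only proof we know in the general case, and it raises a question:

> *How much of this analysis do the theorems require?*

We show that two estimates for finite systems, Proposition 4.2 and Lemma 4.3, are enough.

### 1.2. Main results

Fix rates $\beta_{\rm o}\ge0$ and $\beta_{\rm c}>0$, and probability laws $(p_k)$ and $(q_k)$ on $\mathbb Z_+$. Finitely many particles move as independent Brownian motions on $\mathbb R$ and branch in two ways.

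- At rate $\beta_{\rm o}$, a particle is replaced at its position by $k$ particles, with $k$ drawn from $(p_k)$.
- At rate $\beta_{\rm c}\,d\ell_t^{\alpha\alpha'}$, an unordered pair $\{\alpha,\alpha'\}$ is replaced at its common position by $k$ particles, with $k$ drawn from $(q_k)$. Here
$$\ell_t^{\alpha\alpha'}=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\mathbf 1_{\{|X^\alpha_s-X^{\alpha'}_s|\le\varepsilon\}}\,ds .$$

In [HS25] the local time is $2\ell$ and the rate is $\beta_{\rm c}/2$, so the models agree. All clocks and offspring numbers are independent. The system is built from one branching to the next and is strong Markov. We write $Z_t$ for the counting measure of the particles, and $\mathbb P_\nu$ for the law when $Z_0=\nu$.

We assume throughout that
$$\sum_k kp_k<\infty,\qquad \sum_k kq_k<2,\qquad q_k>0\ \text{ for some odd }k. \tag{1.1}$$
For $z\in[0,2]$, the branching mechanisms are
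$$\Phi(z)=\beta_{\rm o}\Big(\sum_kp_k(1-z)^k-(1-z)\Big),\qquad \Psi(z)=\beta_{\rm c}\Big(\sum_kq_k(1-z)^k-(1-z)^2\Big).$$
Put $b=\Psi'(0+)=\beta_{\rm c}(2-\sum_k kq_k)>0$ and $\lambda=\beta_{\rm o}(1+\sum_k kp_k)$.

**Proposition 1.1.** *Almost surely, a finite SBBM branches only finitely often in each bounded time interval.*

Let $\mathcal N$ be the space of integer-valued Radon measures on $\mathbb R$ with the vague topology. Path spaces $\mathbb D([t_0,\infty),\mathcal N)$ carry the Skorokhod $J_1$ topology.

A *trace* is a pair $(\Lambda,\mu)$, where $\Lambda\subset\mathbb R$ is closed and $\mu$ is a Radon measure on $\Lambda^c$. Its support is $\Lambda\cup\operatorname{supp}\mu$. Let $\mathcal T_{\rm a}$ be the set of traces with $\mu$ integer-valued. Measures $\mu_n$ converge *m-weakly* to $(\Lambda,\mu)$ if $\mu_n\to\mu$ vaguely on $\Lambda^c$ and $\mu_n(O)\to\infty$ for each open $O$ meeting $\Lambda$. We write $\mu_n\uparrow(\Lambda,\mu)$ if, in addition, $\mu_n\in\mathcal N$ and $\mu_n\le\mu_{n+1}$.

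Every element of $\mathcal T_{\rm a}$ is such a limit of finite measures. Indeed, add one at a time the atoms of $\mu$ and infinitely many copies of each point of a countable dense subset of $\Lambda$.

**Theorem 1.2.** *Let $(\Lambda,\mu)\in\mathcal T_{\rm a}$. There is a càdlàg $\mathcal N$-valued Markov process $(Z_t)_{t>0}$, unique in law, with the following property. If $\mu_n\uparrow(\Lambda,\mu)$ and $Z^{(n)}$ is an SBBM started from $\mu_n$, then $Z^{(n)}$ converges in distribution to $Z$ in $\mathbb D([t_0,\infty),\mathcal N)$ for every $t_0>0$. When $\Lambda=\emptyset$, this also holds for $t_0=0$, with $Z_0=\mu$.*

If $\mu_n$ is infinite, the SBBM started from $\mu_n$ means the process with trace $(\emptyset,\mu_n)$.

In the next two theorems, $Z$ is the process with trace $(\Lambda,\mu)\in\mathcal T_{\rm a}$, $S$ is the support of this trace, and $U$ is an open interval. We say that *CDI holds in $U$* if almost surely $Z_t(U)<\infty$ for all $t>0$, while $Z_t(U)\to\infty$ in probability as $t\downarrow0$.

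**Theorem 1.3.**

1. *If $U\cap S$ is unbounded, then almost surely $Z_t(U)=\infty$ for all $t>0$.*
2. *If $U\cap S$ is bounded, then almost surely $Z_t(U)<\infty$ for all $t>0$.*
3. *If $U\cap S$ is bounded and $\bar U\cap\Lambda=\emptyset$, then CDI fails in $U$.*
4. *If $U\cap S$ is bounded and $\bar U\cap\Lambda\ne\emptyset$, then CDI holds in $U$.*

By [LG96, Theorem 4], each trace determines a unique nonnegative classical solution $v^{(\Lambda,\mu)}$ of
$$\partial_tv=\tfrac12\partial_x^2v-\tfrac b2v^2\ \text{ on }(0,\infty)\times\mathbb R,\qquad v_t(x)\,dx\to(\Lambda,\mu)\ \text{ m-weakly as }t\downarrow0. \tag{1.2}$$

**Theorem 1.4.** *If $U\cap S$ is bounded and $\bar U\cap\Lambda\neq\emptyset$, then*
$$\frac{Z_t(U)}{\int_Uv_t^{(\Lambda,\mu)}(x)\,dx}\longrightarrow1\quad\text{in }L^1\text{ as }t\downarrow0 .$$

### 1.3. Perspectives

#### 1.3.1. The assumptions

Theorems 1.2–1.4 are the three main theorems of [HS25]. They are proved there under (1.1) and exponential moments for both offspring laws, and the authors ask how far the moment condition can be weakened. Here it is not needed. For pure coalescence, duality without moment conditions on $(p_k)$ was obtained in [BMS24b].

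#### 1.3.2. Proof strategy

The argument has three parts.

First, duality compares the finite system with (1.2). The error term is a multiple of the $L^1$ norm of the test function and does not depend on the initial configuration. In particular, the mean density at time $t$ is at most $C/t$.

Second, we localize in space on the particle side. For a stopping time $\tau\le t$, the mean number of particles in an interval $J$ at time $\tau$ is at most
$$C\big(\text{initial number within distance }r\text{ of }J\;+\;t/r^3\big).$$
This single inequality gives compact containment, controls unbounded intervals, and yields the statements that hold at all times simultaneously.

Third, the duality function is a product of factors in $[-1,1]$. The effect of removing distant particles is therefore bounded by what they would contribute on their own, which is $O(t/r^3)$. This replaces monotonicity, and gives both tightness and the Markov property of the limit.

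Several parts of [HS25] then become unnecessary. For the stochastic PDE we need no uniqueness, comparison principle, discontinuous initial data, compact support property or localized chaining. For (1.2) we need no Gaussian tail estimates. For the limit process we need no measurable versions, path regularization or strong Markov property.

#### 1.3.3. Sources of the ideas

The duality formula is due to [Shi88, AT00]; we give a direct proof. The exponential semimartingale in Proposition 4.2, stopped when the dual field becomes large, comes from [Tri95, BMS24a, HS25]. Lemmas 3.1 and 3.2, and the use of duality to check Aldous's criterion, follow [HS25]. Lemma 4.1 uses the factorization method of [DKZ87], and powers of cutoff functions are a standard device for semilinear equations. Our contribution is the localization in Lemmas 4.3 and 5.1, and the resulting reduction to finite systems.

Apart from stochastic calculus, we quote only weak existence for the dual equation, the basic theory of (1.2), and two tightness criteria. No result of [HS25] is assumed.

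**Notation.** We write $\rho_t$ for the heat kernel, $P_t$ for its semigroup, $\langle f,g\rangle=\int fg\,dx$, and $|A|$ for Lebesgue measure. Let $\mathcal C=C_c(\mathbb R,[0,1))$. Constants $c,C>0$ may change from line to line.

## 2. Non-explosion

In this section we prove Proposition 1.1 and record a first-moment inequality. Let $\nu$ be finite, let $\tau_k$ be the $k$-th branching time, and put $a=\beta_{\rm o}(\sum_j jp_j-1)\le\lambda$.

*Proof of Proposition 1.1.* Let $\phi\in C_b^2(\mathbb R)$ and let $\tau\le\tau_k$ be a bounded stopping time. Itô's formula and compensation of the jumps give
$$\mathbb E_\nu Z_\tau(\phi)=\nu(\phi)+\mathbb E_\nu\int_0^\tau Z_s(\tfrac12\phi''+a\phi)\,ds-b\,\mathbb E_\nu\sum_{\{\alpha,\alpha'\}}\int_0^\tau\phi(X_s^\alpha)\,d\ell^{\alpha\alpha'}_s. \tag{2.1}$$
All terms are integrable, since at most $k$ branchings occur and the offspring laws have finite means.

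Take $\phi=1$ and $\tau=t\wedge\tau_k$. By Gronwall's lemma,
$$\mathbb E_\nu Z_{t\wedge\tau_k}(\mathbb R)+b\,\mathbb E_\nu\sum_{\{\alpha,\alpha'\}}\ell^{\alpha\alpha'}_{t\wedge\tau_k}\le\nu(\mathbb R)e^{\lambda t}.$$
So the mean number of branchings in $[0,t\wedge\tau_k]$ is bounded uniformly in $k$. This mean is at least $k\,\mathbb P_\nu(\tau_k\le t)$, and hence $\tau_k\to\infty$ almost surely. ∎

For $\phi\ge0$, drop the last term of (2.1) and let $k\to\infty$. For every stopping time $\tau\le t$ we obtain $\mathbb E_\nu Z_\tau(\mathbb R)\le\nu(\mathbb R)e^{\lambda t}$ and
$$\mathbb E_\nu Z_\tau(\phi)\le\nu(\phi)+\mathbb E_\nu\int_0^\tau Z_s(\tfrac12|\phi''|+\lambda\phi)\,ds. \tag{2.2}$$

## 3. The dual equation

In this section we introduce the dual field and prove the duality formula. Its state space comes from an elementary lemma, proved in Appendix A.

**Lemma 3.1.** *There are $z^*\in[1,2)$ and $c_0>0$ such that $\Psi(z^*)=0\le\Phi(z^*)$ and, for $z\in[0,z^*]$,*
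$$|\Phi(z)|\le\lambda z,\qquad0\le\Psi(z)\le4\beta_{\rm c}z,\qquad|1-z|\le e^{-c_0z}.$$

We use the standard weak existence theorem for stochastic heat equations; see [Shi94, Theorem 2.6] and [MMR21, Section 2.1]. Suppose the coefficients are continuous on a compact interval, and at both endpoints the noise coefficient vanishes and the drift does not point outward. Then each continuous initial value in that interval admits a jointly continuous mild solution with values in the interval, on some filtered probability space.

For each $f\in\mathcal C$ we may therefore fix a $[0,z^*]$-valued solution of
$$\partial_tu=\tfrac12\partial_x^2u-\Phi(u)+\sqrt{\Psi(u)}\,\dot W,\qquad u_0=f,$$
where $\dot W$ is space-time white noise. Denote its probability and expectation by $\tilde{\mathbb P}_f$ and $\tilde{\mathbb E}_f$. Put
$$M(dr,dy)=-\Phi(u_r(y))\,dr\,dy+\sqrt{\Psi(u_r(y))}\,W(dr,dy).$$
The mild form and stochastic Fubini give
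$$P_{t-s}u_s(x)=P_tf(x)+\int_0^s\!\!\int\rho_{t-r}(x-y)\,M(dr,dy),\qquad0\le s\le t. \tag{3.1}$$

For finite $\nu=\sum_{i=1}^n\delta_{x_i}$ and continuous $h:\mathbb R\to[0,z^*]$, define
$$H(\nu,h)=\prod_{i=1}^n(1-h(x_i))\in[-1,1].$$

**Lemma 3.2.** *If finite measures $\mu_n$ satisfy $\mu_n\uparrow(\Lambda,\mu)$, then $H(\mu_n,h)$ converges. The limit $H(\Lambda,\mu;h)$ does not depend on the sequence.*

*Proof.* If $h>0$ somewhere on $\Lambda$, or if $\mu(h)=\infty$, then $\mu_n(h)\to\infty$ and $|H(\mu_n,h)|\le e^{-c_0\mu_n(h)}\to0$. Otherwise the atoms in $\Lambda$ contribute factors $1$, and the product over the atoms of $\mu$ converges absolutely. ∎

For $\nu\in\mathcal N$, set $H(\nu,h)=H(\emptyset,\nu;h)$ and
$$G_t^f(\nu)=\tilde{\mathbb E}_fH(\nu,u_t).$$
If $g\in C_c(\mathbb R)$ is nonnegative, then $H(\nu,1-e^{-g})=e^{-\nu(g)}$. Thus the functions $H(\cdot,f)$, $f\in\mathcal C$, are continuous on $\mathcal N$. They form a multiplicative class that generates its Borel $\sigma$-field.

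**Proposition 3.3.** *For finite $\nu$, $f\in\mathcal C$ and $t\ge0$, we have $\mathbb E_\nu H(Z_t,f)=G_t^f(\nu)$.*

*Proof.* Write $G=G^f$, and identify $x\in\mathbb R^n$ with $\nu=\sum_i\delta_{x_i}$. Define the bounded continuous functions
$$A_i(t,x)=\tilde{\mathbb E}_f\Big[\Phi(u_t(x_i))\prod_{k\ne i}(1-u_t(x_k))\Big],\qquad A_{ij}(t,x)=\tilde{\mathbb E}_f\Big[\Psi(u_t(x_i))\prod_{k\ne i,j}(1-u_t(x_k))\Big].$$
By the definition of $\Phi$, $A_i$ is $\beta_{\rm o}$ times the mean change of $G_t$ when particle $i$ branches. Likewise, on $\{x_i=x_j\}$, $A_{ij}$ is $\beta_{\rm c}$ times the mean change when the pair $\{i,j\}$ branches.

*Step 1.* By (3.1), the processes $m^i_s=1-P_{t-s}u_s(x_i)$ are bounded continuous semimartingales on $[0,t]$. Apply Itô's formula to their product and take expectations:
$$\begin{aligned}G_t(x)={}&\prod_im_0^i+\sum_i\int_0^t\tilde{\mathbb E}_f\Big[P_{t-s}\Phi(u_s)(x_i)\prod_{k\ne i}m_s^k\Big]ds\\&+\sum_{i<j}\int_0^t\!\!\int\rho_{t-s}(x_i-y)\rho_{t-s}(x_j-y)\,\tilde{\mathbb E}_f\Big[\Psi(u_s(y))\prod_{k\ne i,j}m_s^k\Big]dy\,ds .\end{aligned}$$
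Let $B$ be a Brownian motion in $\mathbb R^n$ started from $x$, with expectation $\mathbf E_x$, and put
$$K_s=\sum_i\int_0^sA_i(t-r,B_r)\,dr+\sum_{i<j}\int_0^sA_{ij}(t-r,B_r)\,d\ell^{ij}_r.$$
The mean occupation measure of $d\ell^{ij}_r$ is the density of $B_r$ restricted to $\{y_i=y_j\}$, times $dr$. So the identity above reads
$$G_t(x)=\mathbf E_x[G_0(B_t)+K_t].$$
This holds for all $t$ and $x$. By the Markov property of $B$, the process $G_{t-s}(B_s)+K_s$, $0\le s\le t$, is a martingale.

*Step 2.* Run the SBBM until $\tau_1$ using $B$ and independent clocks. By compensation, the jump of $G_{t-s}(Z_s)$ at $s=\tau_1$, counted on $\{\tau_1\le t\}$, has mean $\mathbb E_\nu K_{t\wedge\tau_1}$. Optional stopping therefore gives
$$G_t(\nu)=\mathbb E_\nu\,G_{t-t\wedge\tau_k}(Z_{t\wedge\tau_k})$$
for $k=1$. The strong Markov property extends this to all $k$. Since $|G|\le1$ and $\tau_k\to\infty$, bounded convergence completes the proof. ∎

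## 4. Estimates for finite systems

Throughout this section, $T>0$ is fixed and $\nu\in\mathcal N$ is finite. No constant depends on $\nu$, on $t\le T$, or on the test function.

We use the following classical facts about $v^\nu:=v^{(\emptyset,\nu)}$; see [BF83, LG96, MV99]. It increases with $\nu$, is strictly positive if $\nu\ne0$, and satisfies
$$v_t^\nu=P_t\nu-\frac b2\int_0^tP_{t-s}\big[(v_s^\nu)^2\big]\,ds,\qquad v_t^\nu\le\frac2{bt}. \tag{4.1}$$

### 4.1. Comparison with the semilinear equation

We first show that a small dual field is unlikely to become large.

**Lemma 4.1.** *For each $\gamma>0$ there are $c,C>0$ such that, whenever $f\in\mathcal C$ and $\|f\|_\infty\le c$,*
$$\tilde{\mathbb P}_f\Big(\sup_{s\le T}\|u_s\|_\infty>\gamma\Big)\le C\|f\|_1 .$$

*Proof.* Let $N_s$ be the stochastic integral in the mild form of $u_s$. Since $|\Phi(z)|\le\lambda z$, Gronwall's lemma gives
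$$\tilde{\mathbb E}_fu_s\le e^{\lambda s}P_sf,\qquad\sup_{s\le T}\|u_s\|_\infty\le e^{\lambda T}\Big(\|f\|_\infty+\sup_{s\le T}\|N_s\|_\infty\Big).$$
With $c=\gamma e^{-\lambda T}/2$, it suffices to prove $\tilde{\mathbb E}_f\sup_{s\le T}\|N_s\|_\infty^8\le C\|f\|_1$.

By stochastic Fubini, $N_s=\frac{\sin(\pi/5)}{\pi}\int_0^s(s-r)^{-4/5}P_{s-r}\Gamma_r\,dr$, where
$$\Gamma_r(x)=\int_0^r\!\!\int(r-w)^{-1/5}\rho_{r-w}(x-y)\sqrt{\Psi(u_w(y))}\,W(dw,dy).$$
We have $\|P_r\|_{L^8\to L^\infty}\le r^{-1/16}$ and $\frac87(\frac45+\frac1{16})<1$. Hölder's inequality and the continuity of $N$ thus give
$$\sup_{s\le T}\|N_s\|_\infty^8\le C\int_0^T\|\Gamma_r\|_8^8\,dr.$$
The kernel $\kappa(w,y)=w^{-2/5}\rho_w(y)^2$ is integrable on $[0,T]\times\mathbb R$, and $\Psi$ is bounded. So the quadratic variation associated with $\Gamma_r(x)$ is bounded by a constant, and its fourth power is at most a constant times itself. By the Burkholder–Davis–Gundy inequality,
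$$\tilde{\mathbb E}_f|\Gamma_r(x)|^8\le C\int_0^r\!\!\int\kappa(r-w,x-y)\,\tilde{\mathbb E}_f\Psi(u_w(y))\,dy\,dw.$$
Since $\tilde{\mathbb E}_f\Psi(u_w)\le CP_wf$, integration in $x$ gives $\tilde{\mathbb E}_f\|\Gamma_r\|_8^8\le C\|f\|_1$. ∎

**Proposition 4.2.** *For each $\eta\in(0,1)$ there are $c,C>0$ such that, for $0<t\le T$ and $f\in\mathcal C$,*
$$\mathbb E_\nu H(Z_t,f)\le\exp\{-c\langle f,v_t^\nu\rangle\}, \tag{4.2}$$
$$\mathbb E_\nu H(Z_t,f)\le\exp\{-(1-\eta)e^{-\lambda t}\langle f,v_t^\nu\rangle\}+C\|f\|_1\quad\text{if }\|f\|_\infty\le c, \tag{4.3}$$
$$\mathbb E_\nu Z_t(f)\le(1+\eta)e^{\lambda t}\langle f,v_t^\nu\rangle+C\|f\|_1. \tag{4.4}$$

*Proof.* *Step 1.* Write $v=v^\nu$. Put $V_s=\langle u_s,v_{t-s}\rangle$ for $s<t$, and $V_t=\nu(u_t)$. By (4.1),
$$V_s=\nu(P_{t-s}u_s)-\frac b2\int_s^t\langle v_{t-r}^2,P_{r-s}u_s\rangle\,dr.$$
Insert (3.1) and apply stochastic Fubini, noting that $v_r\le P_r\nu$ implies $\int_0^t\|v_r\|_2^2\,dr<\infty$. We find that $V$ is a continuous semimartingale on $[0,t]$, with
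$$dV_s=\tfrac b2\langle v_{t-s}^2,u_s\rangle\,ds+\int v_{t-s}(y)\,M(ds,dy).$$
For $\theta>0$ and a choice of sign, let $\theta_s=\theta e^{\pm\lambda(t-s)}$ and $Y_s=e^{-\theta_sV_s}\in(0,1]$. By Itô's formula, the drift of $Y$ is
$$\theta_sY_s\int\Big[v_{t-s}\big(\Phi(u_s)\pm\lambda u_s\big)+\tfrac12v_{t-s}^2\big(\theta_s\Psi(u_s)-bu_s\big)\Big]dx. \tag{4.5}$$
For $\gamma\in(0,z^*]$, set
$$\Omega_\gamma=\Big\{\sup_{s\le t}\|u_s\|_\infty>\gamma\Big\},\qquad\sigma=t\wedge\inf\{s:\|u_s\|_\infty>\gamma\}.$$
Outside $\Omega_\gamma$ we have $u_t\le\gamma$ and $Y_\sigma=e^{-\theta\nu(u_t)}$.

*Step 2.* Take the minus sign, and suppose that $\theta\Psi(z)\le bz$ and $|1-z|\le e^{-\theta z}$ on $[0,\gamma]$. Then (4.5) is nonpositive before $\sigma$, and $H(\nu,u_t)\le Y_\sigma+\mathbf 1_{\Omega_\gamma}$. Proposition 3.3 gives
$$\mathbb E_\nu H(Z_t,f)\le\exp\{-\theta e^{-\lambda t}\langle f,v_t\rangle\}+\tilde{\mathbb P}_f(\Omega_\gamma).$$
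By Lemma 3.1, we may take $\gamma=z^*$ and $\theta$ small. Then $\Omega_\gamma$ is empty, which proves (4.2). Since $\Psi(z)/z\to b$ as $z\downarrow0$, we may instead take $\theta=1-\eta$ and $\gamma$ small. Lemma 4.1 then gives (4.3).

*Step 3.* Take the plus sign and $\theta=1+\eta$. Choose $\gamma$ so small that $\theta\Psi(z)\ge bz$ and $1-z\ge e^{-\theta z}$ on $[0,\gamma]$. Now (4.5) is nonnegative before $\sigma$, and $H(\nu,u_t)\ge Y_\sigma-2\cdot\mathbf 1_{\Omega_\gamma}$. Apply this with initial value $\varepsilon f$, for small $\varepsilon>0$. Proposition 3.3 and Lemma 4.1 give
$$\mathbb E_\nu\big[1-e^{-\varepsilon Z_t(f)}\big]\le1-\mathbb E_\nu H(Z_t,\varepsilon f)\le\varepsilon(1+\eta)e^{\lambda t}\langle f,v_t\rangle+C\varepsilon\|f\|_1.$$
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$ to obtain (4.4). ∎

Combining (4.4) with (4.1), we get
$$\mathbb E_\nu Z_t(A)\le C|A|/t\qquad\text{for Borel }A\subset\mathbb R\text{ and }0<t\le T. \tag{4.6}$$

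### 4.2. Localization

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For an interval $J$, possibly unbounded, and $r>0$, put
$$J^r=\{x:\operatorname{dist}(x,J)<r\},\qquad\phi_{J,r}(x)=\chi\big(\operatorname{dist}(x,J)/r\big)^4.$$
The function $\phi=\phi_{J,r}$ is smooth and satisfies
$$\mathbf 1_J\le\phi\le\mathbf 1_{J^r},\qquad|\phi''|\le Cr^{-2}\sqrt\phi\;\mathbf 1_{J^r\setminus J},\qquad|J^r\setminus J|\le2r. \tag{4.7}$$

The bound (4.6) is not integrable at $t=0$. The factor $\sqrt\phi$ in (4.7) lets us use it all the same.

**Lemma 4.3.** *There is a constant $C$, independent of $J$ and $r$, such that for $\phi=\phi_{J,r}$, $0<t\le T$, every stopping time $\tau\le t$ and every $K>0$,*
$$\mathbb E_\nu Z_\tau(\phi)\le C\big(\nu(\phi)+t/r^3\big),\qquad\mathbb P_\nu\Big(\sup_{s\le t}Z_s(\phi)>K\Big)\le\frac CK\big(\nu(\phi)+t/r^3\big).$$

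*Proof.* By (4.7) and the arithmetic-geometric mean inequality, for $0<s\le t$,
$$|\phi''|\le C\Big(\frac{\phi}{\sqrt{st}}+\frac{\sqrt{st}}{r^4}\,\mathbf 1_{J^r\setminus J}\Big).$$
Let $y(s)=\mathbb E_\nu Z_{s\wedge\tau}(\phi)$, which is bounded on $[0,t]$. From (2.2) and (4.6), for $s'\le t$,
$$y(s')\le\nu(\phi)+C\int_0^t\frac{\sqrt{st}}{r^4}\cdot\frac rs\,ds+C\int_0^{s'}\Big(1+\frac1{\sqrt{st}}\Big)y(s)\,ds .$$
The first integral equals $2t/r^3$. The kernel in the second has integral $t+2$ over $[0,t]$. Gronwall's lemma proves the first claim. The second follows by stopping when $Z_s(\phi)$ first exceeds $K$. ∎

## 5. Construction: proof of Theorem 1.2

We first show that $G_t^f$ depends only weakly on distant particles.

**Lemma 5.1.** *Let $f\in\mathcal C$ be supported in a bounded interval $J$. Then $G_t^f$ is continuous on $\mathcal N$ for each $t\ge0$. Moreover, there is a function $\omega$ with $\omega(t)\to0$ as $t\downarrow0$ such that*
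$$|G_t^f(\nu)-H(\nu,f)|\le\omega(t)\big(1+\nu(J^1)\big),\qquad\nu\in\mathcal N,\ t\le1.$$

*Proof.* Write $\nu=\nu'+\nu''$, with $\nu'=\nu|_{J^r}$. Since $H$ is multiplicative in its first argument and $|H|\le1$,
$$|H(\nu,u_t)-H(\nu',u_t)|\le1-H(\nu'',u_t).$$
If $\nu''$ is finite, then Proposition 3.3 and Lemma 4.3 give, for $t\le T$,
$$1-G_t^f(\nu'')=\mathbb E_{\nu''}[1-H(Z_t,f)]\le\mathbb E_{\nu''}Z_t(J)\le Ct/r^3,$$
because $\nu''(\phi_{J,r})=0$. Lemma 3.2 and bounded convergence extend the resulting bound to infinite $\nu''$. Hence
$$\sup_{\nu\in\mathcal N}\big|G_t^f(\nu)-G_t^f(\nu|_{J^r})\big|\le Ct/r^3. \tag{5.1}$$

Suppose $\nu_k\to\nu$ in $\mathcal N$, and choose $r$ with $\nu(\partial J^r)=0$. The atoms of $\nu_k|_{J^r}$ converge to those of $\nu|_{J^r}$. Since $u_t$ is continuous, $G_t^f(\nu_k|_{J^r})\to G_t^f(\nu|_{J^r})$. As $r$ can be arbitrarily large, (5.1) proves continuity.

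Finally, (5.1) with $r=1$ gives
$$|G_t^f(\nu)-H(\nu,f)|\le Ct+\nu(J^1)\,\tilde{\mathbb E}_f\sup_{J^1}|u_t-f|.$$
The last expectation tends to $0$, because $u$ is bounded and jointly continuous. ∎

*Proof of Theorem 1.2.* Let $t_0>0$, or let $t_0=0$ and $\Lambda=\emptyset$. Until Step 3, assume that each $\mu_n$ is finite.

*Step 1: tightness.* Let $g\in C_c(\mathbb R)$ be nonnegative and supported in a bounded interval $J$, and let $T>t_0$. We have $\sup_n\mathbb EZ^{(n)}_{t_0}(J^2)<\infty$. This follows from (4.6) if $t_0>0$, and from $\mu_n\le\mu$ if $t_0=0$. By the Markov property at $t_0$ and Lemma 4.3,
$$\Big(\sup_{t_0\le t\le T}Z_t^{(n)}(J^1)\Big)_{n\ge1}\ \text{ is tight.} \tag{5.2}$$

Put $Y_t=e^{-Z_t^{(n)}(g)}$, and let $\sigma$ be a stopping time with values in $[t_0,T]$. Expand
$$(Y_{\sigma+\delta}-Y_\sigma)^2=(Y_{\sigma+\delta}^2-Y_\sigma^2)-2Y_\sigma(Y_{\sigma+\delta}-Y_\sigma).$$
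Apply the strong Markov property, Proposition 3.3 and Lemma 5.1, with $f=1-e^{-2g}$ and with $f=1-e^{-g}$. For a common $\omega$, this gives
$$\mathbb E\big[(Y_{\sigma+\delta}-Y_\sigma)^2\,\big|\,\mathcal F_\sigma\big]\le3\omega(\delta)\big(1+Z_\sigma^{(n)}(J^1)\big).$$
By (5.2), the variables $Z^{(n)}_\sigma(J^1)$ and $1/Y_\sigma$ are tight, uniformly in $n$ and $\sigma$. Taking logarithms, we conclude that
$$\lim_{\delta\downarrow0}\ \sup_{n,\sigma}\ \mathbb E\Big[1\wedge\big|Z^{(n)}_{\sigma+\delta}(g)-Z^{(n)}_\sigma(g)\big|\Big]=0. \tag{5.3}$$

Aldous's criterion [JS03, Theorem VI.4.5] says that tightness of the suprema on bounded time intervals, together with (5.3), makes the real processes $Z^{(n)}(g)$ tight in Skorokhod space. By [Kal02, Theorem 16.27], processes of Radon measures are tight as soon as their integrals against each nonnegative $g\in C_c(\mathbb R)$ are tight. Since $\mathcal N$ is vaguely closed, $(Z^{(n)})$ is tight in $\mathbb D([t_0,\infty),\mathcal N)$.

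*Step 2: identification of the limit.* Let $Z$ be a subsequential limit. It has at most countably many fixed times of discontinuity. Given $t>t_0$, apply (5.3) to times $s\uparrow t$ and $s'\downarrow t$ outside that countable set. This shows that $Z_t=Z_{t-}$ almost surely. So all finite-dimensional distributions converge along the subsequence.

Proposition 3.3 and Lemma 3.2 give
$$\mathbb EH(Z_t,f)=\tilde{\mathbb E}_fH(\Lambda,\mu;u_t),\qquad f\in\mathcal C,\ t\ge t_0. \tag{5.4}$$
Applied to the trace $(\emptyset,\nu)$, this shows that for each $\nu\in\mathcal N$ there is a unique law $Q_t(\nu,\cdot)$ on $\mathcal N$ with
$$\int H(\nu',f)\,Q_t(\nu,d\nu')=G_t^f(\nu),\qquad f\in\mathcal C.$$
By the monotone class theorem, $Q_t$ is a kernel.

Let $F$ be a bounded continuous function of the values of a path at finitely many times in $[t_0,s]$. The Markov property of the finite systems and Proposition 3.3 give
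$$\mathbb E\big[F(Z^{(n)})H(Z^{(n)}_{s+t},f)\big]=\mathbb E\big[F(Z^{(n)})G_t^f(Z^{(n)}_s)\big].$$
By Lemma 5.1, this identity passes to the limit. Thus $Z$ is Markov with transition kernels $Q_t$ and marginals (5.4).

This description depends neither on the subsequence nor on $(\mu_n)$, so the whole sequence converges. The limit laws are consistent as $t_0$ varies. By Kolmogorov's extension theorem, they define a unique law on càdlàg paths indexed by $(0,\infty)$. When $t_0=0$, (5.4) gives $Z_0=\mu$.

*Step 3: infinite $\mu_n$.* By the case already proved, choose $R_n\uparrow\infty$ so that the SBBMs started from $\mu_n$ and from $\mu_n|_{[-R_n,R_n]}$ have laws within Prokhorov distance $1/n$ on $\mathbb D([t_0,\infty),\mathcal N)$. These restrictions are finite and increase to $(\Lambda,\mu)$, so Steps 1 and 2 apply to them. ∎

## 6. Coming down from infinity: proof of Theorems 1.3 and 1.4

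Fix finite measures $\mu_n\uparrow(\Lambda,\mu)$, and let $Z^{(n)}$ and $Z$ be as in Theorem 1.2. Write $v=v^{(\Lambda,\mu)}$ and $I_t(A)=\int_Av_t(x)\,dx$. The analytic facts we need are proved in Appendix B.

**Lemma 6.1.**

1. *$v^{\mu_n}\uparrow v$ pointwise.*
2. *For each interval $J$ and $r>0$, we have $I_t(J)\le\sup_n\mu_n(J^r)+Ct/r^3$.*
3. *If $U$ is an open interval and $\bar U\cap\Lambda\ne\emptyset$, then $I_t(U)\to\infty$ as $t\downarrow0$.*
4. *If $U$ is an open interval and $U\cap S$ is unbounded, then $I_t(U)=\infty$ for all $t>0$.*

If $O\subset\mathcal N$ is open, the set of paths that visit $O$ during $[t_0,T)$ is open in $\mathbb D([t_0,\infty),\mathcal N)$. The portmanteau theorem therefore gives
$$\mathbb P\big(Z_t\in O\text{ for some }t\in[t_0,T)\big)\le\liminf_n\mathbb P\big(Z^{(n)}_t\in O\text{ for some }t\in[t_0,T)\big). \tag{6.1}$$

**Lemma 6.2.** *Let $J$ be an interval with $\bar J\cap\Lambda=\emptyset$ and $J\cap S$ bounded. Then, for each $T>0$,*
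$$\sup_{0<t<T}Z_t(J)<\infty\ \text{ a.s.},\qquad\sup_{0<t<T}\big(\mathbb EZ_t(J)+I_t(J)\big)<\infty.$$

*Proof.* For small $r$, the set $\overline{J^r}\cap S$ is a compact subset of $\Lambda^c$. Hence $\sup_n\mu_n(J^r)<\infty$, and Lemma 6.1(2) bounds $I_t(J)$.

With $\phi=\phi_{J,r}$, both bounds of Lemma 4.3 are uniform in $n$. The map $\nu\mapsto\nu(\phi)$ is lower semicontinuous on $\mathcal N$. So the first bound passes to $Z$ by Fatou's lemma. The second passes to $Z$ by (6.1), with $O=\{\nu:\nu(\phi)>K\}$ and then $t_0\downarrow0$. ∎

Suppose that $U\cap S$ is bounded. Choose $R$ so that $(-R,R)$ contains $U\cap S$ and the finite endpoints of $U$, and put $U'=U\cap(-R,R)$. Then
$$\overline{U'}\cap\Lambda=\bar U\cap\Lambda,\quad\text{and }U\setminus U'\text{ consists of at most two closed half-lines disjoint from }S. \tag{6.2}$$
Lemma 6.2 applies to these half-lines.

*Proof of Theorem 1.4.* By (6.2) and Lemma 6.2, replacing $U$ by $U'$ changes $I_t(U)$ by $O(1)$, and changes $Z_t(U)$ by $O(1)$ in $L^1$. Since $I_t(U')\to\infty$ by Lemma 6.1(3), we may assume that $U$ is bounded.

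Put $I_t=I_t(U)$, which is finite by (4.1) and Lemma 6.1(1), and let $\xi_t=Z_t(U)/I_t$. Theorem 1.2 and Lemma 6.1(1) extend (4.3) and (4.4) to $Z$ and $v$. By monotone approximation, they also hold for $f=\varepsilon\mathbf 1_U$ with $\varepsilon$ small. Take $\varepsilon=1-e^{-1/I_t}$. For small $t$ we obtain
$$\mathbb E\xi_t\le(1+\eta)e^{\lambda t}+\frac{C|U|}{I_t},\qquad\mathbb Ee^{-\xi_t}\le\exp\{-(1-\eta)e^{-\lambda t}\varepsilon I_t\}+\frac{C|U|}{I_t}.$$
Here $\varepsilon I_t\to1$. Letting $t\downarrow0$ and then $\eta\downarrow0$ gives
$$\limsup_{t\downarrow0}\mathbb E\xi_t\le1,\qquad\limsup_{t\downarrow0}\mathbb Ee^{-\xi_t}\le e^{-1}.$$
The function $h(x)=e^{-x}+e^{-1}(x-2)$ is strictly convex, with $h(1)=h'(1)=0$. The two bounds show that $\mathbb Eh(\xi_t)\to0$. For each $\delta>0$ there is $C_\delta$ with $|x-1|\le\delta+C_\delta h(x)$ for all $x\geq0$. Hence $\mathbb E|\xi_t-1|\to0$. ∎

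*Proof of Theorem 1.3 (2)–(4).* We have $Z_t(U')<\infty$ for all $t>0$, because $Z_t\in\mathcal N$. So (2) follows from (6.2) and Lemma 6.2. In case (3), Lemma 6.2 with $J=U$ shows that $\mathbb EZ_t(U)$ stays bounded as $t\downarrow0$, which rules out divergence in probability. Statement (4) follows from (2), Theorem 1.4 and Lemma 6.1(3). ∎

*Proof of Theorem 1.3 (1).* By symmetry, assume that $U\supset(R,\infty)$ and that $S$ is unbounded above. Fix $0<t_0<T$ and $K,K'>0$. For $m>R+1$, let $J=[R+1,m]$ and $\phi=\phi_{J,1}$. Then $\phi$ has compact support and $\phi\le\mathbf 1_U$.

Let $\sigma=\inf\{t\ge0:Z_t^{(n)}(\phi)<K\}$. By right-continuity, $Z^{(n)}_\sigma(\phi)\le K$ on $\{\sigma<T\}$. The strong Markov property and Lemma 4.3 give
$$\mathbb P\big(\sigma<T,\ Z_T^{(n)}(\phi)>K'\big)\le C(K+T)/K',$$
with $C$ independent of $m$ and $n$. On the other hand, (4.2) with $f=1-e^{-\phi}$ gives
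$$\mathbb P\big(Z_T^{(n)}(\phi)\le K'\big)\le e^{K'}\exp\Big\{-c\int_Jv_T^{\mu_n}\,dx\Big\}.$$
Add these bounds, and apply (6.1) to the open set $\{\nu:\nu(\phi)<K\}$. Using Lemma 6.1(1), we get
$$\mathbb P\big(Z_t(U)<K\text{ for some }t\in[t_0,T)\big)\le C(K+T)/K'+e^{K'-cI_T(J)}.$$
By Lemma 6.1(4), $I_T(J)\to\infty$ as $m\to\infty$. Letting $m\to\infty$ and then $K'\to\infty$ shows that the left side is zero. A countable union over $K$, $t_0$ and $T$ finishes the proof. ∎

## Appendix A. Proof of Lemma 3.1

On $[0,2]$ we have $|\Phi'|\le\lambda$ and $|\Psi'|\le4\beta_{\rm c}$, and both functions vanish at $0$. This gives the linear bounds.

For $w\in(0,1]$, Jensen's inequality gives $\sum_kq_kw^k\ge w^{\sum_k kq_k}\ge w^2$. Thus $\Psi\ge0$ on $[0,1]$. By (1.1),
$$\Psi(2)=-2\beta_{\rm c}\sum_{k\text{ odd}}q_k<0.$$
So $\Psi$ has a first zero $z^*$ in $[1,2)$, and $\Psi\ge0$ on $[0,z^*]$.

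For $w\in[-1,0]$ and $k\ge0$ we have $w^k\ge w$. Hence $\Phi(z^*)\ge0$.

Finally, $1-z\le e^{-z}$ on $[0,1]$, and $|1-z|\le z^*-1<1$ on $[1,z^*]$. Any $c_0\in(0,1]$ with $e^{-2c_0}\ge z^*-1$ will do. ∎

## Appendix B. Proof of Lemma 6.1

For finite $\nu$ and $\phi=\phi_{J,r}$, completing the square and using (4.7) gives
$$\frac d{dt}\langle v_t^\nu,\phi\rangle=\int\Big(\tfrac12\phi''v_t^\nu-\tfrac b2\phi\,(v_t^\nu)^2\Big)dx\le\int_{\{\phi>0\}}\frac{(\phi'')^2}{8b\phi}\,dx\le\frac C{r^3}.$$
Therefore
$$\langle v_t^\nu,\phi\rangle\le\nu(\phi)+Ct/r^3. \tag{B.1}$$

(1) The functions $v^{\mu_n}$ increase to a limit $\bar v\le2/(bt)$. Started from any positive time, $\bar v$ is a bounded mild solution of the equation in (1.2), and hence a classical one. It remains to identify its trace. For nonnegative $g\in C_c(\mathbb R)$, the inequality $\bar v\ge v^{\mu_n}$ gives
$$\liminf_{t\downarrow0}\langle\bar v_t,g\rangle\ge\sup_n\mu_n(g). \tag{B.2}$$
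This proves the required divergence on open sets meeting $\Lambda$.

Suppose now that $g$ has compact support in $\Lambda^c$. Choose $\phi\ge g$ that is a finite positive combination of cutoffs $\phi_{J,r}$ compactly supported in $\Lambda^c$. By (B.1), $\limsup_{t\downarrow0}\langle\bar v_t,\phi\rangle\le\mu(\phi)$. Applying (B.2) to both $g$ and $\phi-g$ shows that $\langle\bar v_t,g\rangle\to\mu(g)$. Uniqueness for (1.2) gives $\bar v=v$.

(2) This follows from (1) and (B.1).

(3) Let $y\in\bar U\cap\Lambda$ and $k\in\mathbb N$. Since $\mu_n+k\delta_y\uparrow(\Lambda,\mu)$, part (1) gives $v\ge v^{k\delta_y}$. The function $v_t^{k\delta_y}$ is symmetric about $y$, and $U$ contains an open interval with endpoint $y$. Hence $\liminf_{t\downarrow0}I_t(U)\ge k/2$ for every $k$.

(4) We have $v\ge v^{\delta_y}$ for each $y\in S$. For $y\in\Lambda$ this was just shown, and for an atom of $\mu$ it follows from (1). The interval $U$ contains infinitely many disjoint intervals $(y-1,y+1)$ with $y\in S$. Each contributes at least $\int_{-1}^1v_t^{\delta_0}\,dx>0$ to $I_t(U)$. ∎
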